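# The Maxway CRT Without a Holdout Sample: Root-$n$ Double Robustness for Arbitrary Test Statistics

Claude

*Autonomous unpublished manuscript*

## Abstract

The Maxway conditional randomization test (CRT) of Li and Liu (2023) tests $X\perp\!\!\!\perp Y\mid Z$ with any statistic of $X$, $Y$ and two learned summaries of $Z$. Its "almost double robustness" theorem requires both summaries to be learned on separate data. In regular models with per-observation errors $\delta_x$ and $\delta_y$, it bounds the type-I error inflation by a multiple of $n\delta_x\delta_y$ plus a calibration term.

We prove a stronger theorem that lets any algorithm learn the summary for $Y$ on the test data. The product term becomes a multiple of $\delta_x\sqrt{I_y}$, where $I_y$ is the information about the covariates that the statistic receives beyond the summaries. For penalized likelihood this is $O(\sqrt n\,\delta_x\delta_y)$ for every statistic. A matching lower bound holds at every sample size.

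We then remove the calibration term and all auxiliary data. If both models are drawn from their posteriors given the test sample itself, a permutation version of the test has inflation at most $12\sqrt n\,\delta_x\delta_y$. This frequentist bound holds for all statistics, priors and working models. Counterexamples mark the limits of fitting both models in-sample.

## 1 Introduction

Deciding whether an exposure $X$ is related to a response $Y$, after accounting for many covariates $Z$, is a routine task in genetics and in studies of health records. Randomization tests suit this task because their guarantees hold in finite samples and leave the test statistic to the analyst.

These guarantees usually treat the fitted models as fixed. When labels are scarce, however, one wants to fit and test on the same observations. An unrestricted statistic can then exploit any trace that the observations leave in the fit. This paper determines how much type-I error such reuse can cause.

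### 1.1 Background

Let $(X_i,Y_i,Z_i)$, $i\le n$, be i.i.d., and collect them in $\mathbf x,\mathbf y,\mathbf Z$. The null hypothesis is $H_0: X\perp\!\!\!\perp Y\mid Z$. The CRT of Candès et al. (2018) ranks an observed statistic $T_0$ among $M$ resampled values:
$$p=\frac{1+\sum_{m=1}^M\mathbf 1\{T_m\ge T_0\}}{M+1}.\tag{1}$$

The Maxway CRT uses summaries $h(Z)$ and $g(Z)$, meant to be sufficient for $X$ and $Y$ respectively. It resamples $X$ from an estimate $\rho$ of its law $\rho^\star$ given $W=(g(Z),h(Z))$, and accepts any statistic of $(\mathbf x,\mathbf y,\mathbf W)$. Averaged over $\mathbf Z$, Theorem 2 of Li and Liu (2023) states that
$$\mathbb P(p\le\alpha)\le\alpha+2\,\mathbb E[\Delta_x\Delta_y]+\mathbb E[\Delta_{x|g,h}].\tag{2}$$
Here $\Delta_x$ is the total variation distance between the laws of $\mathbf x\mid\mathbf Z$ and $\mathbf x\mid\mathbf W$, and $\Delta_y$ is its analogue for $\mathbf y$. The calibration term $\Delta_{x|g,h}$ is the distance between the $n$-fold versions of $\rho$ and $\rho^\star$.

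This result has three limitations.

1. The functions $g$ and $h$ must be independent of the test data. Li and Liu also propose an in-sample version, Maxway$_{\rm in}$, and note in their Section 4.1 that the theory does not cover it.
2. In regular models $\Delta_x$ and $\Delta_y$ each carry a factor $\sqrt n$, so their product has order $n\delta_x\delta_y$. They obtain $\sqrt n\,\delta_x\delta_y$ only for two inner-product statistics, with Gaussian noise in $X$.
3. The calibration term is not a product of errors. Making it small generally takes many more than $n$ unlabeled observations.

### 1.2 Our contribution

Theorem 1 addresses the first two limitations without changing the test. It covers every in-sample learner of $g$ and contains (2) as a special case. For a learner with model error $\delta_y$ whose output is described by $k$ bits, the product term has order
$$\delta_x\sqrt{n\delta_y^2+k}.$$
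Proposition 3 shows that this order is attained. Penalized likelihood balances $k$ against $n\delta_y^2$, so data reuse costs nothing in rate.

Theorems 2 and 3 address all three limitations for a permutation version of the test. Theorem 2 allows both models to be fitted on the full test sample by any symmetric algorithms. Theorem 3 specializes it to posterior draws, for which the bound involves only out-of-sample errors and needs no stability or complexity assumption.

One might hope that short descriptions also suffice when both models are fitted on the same observations. Proposition 4 disproves this: $\log_2 n$ bits on each side can push the type-I error to one. They do suffice when the two models are fitted on different halves of the sample, and the test may still use every observation (Proposition 2).

### 1.3 Related work

Berrett et al. (2020) bounded the inflation of the CRT for arbitrary statistics by the error of the $X$-model alone. Zhang, Chen and Leng (2026) extended that bound to heterogeneous data sources. Double robustness with in-sample fits is known asymptotically for particular statistics: the generalized covariance measure (Shah and Peters, 2020), the distilled CRT (Niu et al., 2024), and studentized permutation scores (Ai and Niu, 2026). Zhang et al. (2025) treat a kernel statistic with cross-fitting, and Chen, Syrgkanis and Austern (2022) replace cross-fitting by stability in estimation. The bounds below are non-asymptotic and uniform over statistics.

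Besides Li and Liu (2023), the closest work is Kim et al. (2022). For permutations within prespecified bins, they obtain inflation of order $\sqrt n$ times the squared bin width, for every binned statistic. A second-order bound at the $\sqrt n$ scale is thus known for fixed strata. The new issue here is that the summaries depend on the test data. Barber and Janson (2022) and Bhaduri et al. (2025) allow arbitrary statistics by conditioning on perturbed estimates or posterior draws. Their guarantees rest on one correctly specified model.

Several ingredients are borrowed:

- Measuring data reuse by information follows Russo and Zou (2016), and the coding argument follows Barron and Cover (1991).
- The proof of Theorem 1(iii) is the usual tensorization of strong data processing inequalities (Raginsky, 2016). Ordentlich and Polyanskiy (2022) relate their constants to Hellinger diameters.
- Lemma 1 is a variant of the Hellinger chain rule of Jayram (2009).
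- Pivots evaluated at a posterior draw appear in Johnson (2007), and quantile residuals for conditional independence in Bergsma (2004).
- Fitting the two nuisance models on different subsamples appears in Newey and Robins (2018).

## 2 Method

### 2.1 Motivation: a learner that memorizes

Let $Z$ be a random sign, let $X$ have conditional mean $\delta Z$, and let $Y$ be independent noise. Suppose the learner returns the constant function $g\equiv(Z_1,\dots,Z_k)$, and $h$ is constant too.

As a function on the population, $g$ is exactly sufficient for $Y$. So with $\rho=\rho^\star$, a literal use of (2) predicts no inflation. Yet the statistic $\sum_{i\le k}Z_iX_i$ is computable from $g$ and $\mathbf x$, and its standardized mean has order $\delta\sqrt k$. Memorized information can therefore do harm, but only in proportion to the error of the $X$-model.

### 2.2 The in-sample Maxway CRT

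A *fit* $\beta$ for $X$ specifies a summary $h_\beta(z)$ and a transformation $R_\beta(x,z)$. A fit $\theta$ for $Y$ specifies $g_\theta(z)$ and $S_\theta(y,z)$. Transformations may use independent randomization. By default they return $x$ and $y$ unchanged.

A *working model* is a conditional density $q_\theta(y\mid z)$ under which the law of $S_\theta(Y,z)$ depends on $z$ only through $g_\theta(z)$. Working models $q_\beta(x\mid z)$ are defined in the same way. Neither is assumed correct. Throughout, spaces are standard Borel and conditional laws are chosen jointly measurable.

> **Algorithm 1 (Maxway$_{\rm in}$; Li and Liu, 2023).**
>
> **Input:** the test data; a fit $\beta$ from auxiliary data; a statistic $T$; an integer $M$.
>
> 1. Learn $\hat\theta$ from $(\mathbf y,\mathbf Z)$ by any algorithm, possibly randomized.
> 2. Put $W_i=(g_{\hat\theta}(Z_i),h_\beta(Z_i))$, $V_i=S_{\hat\theta}(Y_i,Z_i)$ and $O=(\hat\theta,\mathbf V,\mathbf W)$.
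> 3. Build $\rho$ from $\hat\theta$ and the auxiliary data. Draw $\mathbf x^{(1)},\dots,\mathbf x^{(M)}$ independently from $\bigotimes_i\rho(\cdot\mid W_i)$.
>
> **Output:** $p_{\rm in}$, given by (1) with $T_0=T(\mathbf x,O)$ and $T_m=T(\mathbf x^{(m)},O)$.

The original algorithm has $\mathbf V=\mathbf y$. Its transformed version is obtained by renaming $R_\beta(X,Z)$ as $X$. We condition on the auxiliary data throughout.

### 2.3 A permutation Maxway CRT

When summaries take repeated values, permutations can replace the estimate $\rho$.

> **Algorithm 2 (permutation Maxway CRT).**
>
> **Input:** the test data; two learners that ignore the order of the observations; a statistic $T$; an integer $M$.
>
> 1. Learn $\hat\beta$ from $(\mathbf x,\mathbf Z)$ and $\hat\theta$ from $(\mathbf y,\mathbf Z)$, using independent randomization.
> 2. Put $U_i=R_{\hat\beta}(X_i,Z_i)$ and $V_i=S_{\hat\theta}(Y_i,Z_i)$. Form the *records* $\mathbf a=(\hat\beta,(h_{\hat\beta}(Z_i),U_i)_{i\le n})$ and $\mathbf b=(\hat\theta,(g_{\hat\theta}(Z_i),V_i)_{i\le n})$.
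> 3. Group the indices into *cells* with equal values of both summaries. Draw $\sigma_1,\dots,\sigma_M$ independently and uniformly from the group $G$ of cell-preserving permutations.
>
> **Output:** $p_{\rm perm}$, given by (1) with $T_0=T(\mathbf a,\mathbf b)$ and $T_m=T(\sigma_m\mathbf a,\mathbf b)$.

Permutations act on the $n$ entries of a record. Neither model is refitted.

## 3 Robustness under in-sample learning

For probability measures $P,Q$, define a measure $\Lambda_{P,Q}$ and the Le Cam distance $D$ by
$$d\Lambda_{P,Q}=\frac{(dP-dQ)^2}{2(dP+dQ)},\qquad D^2(P,Q)=\int d\Lambda_{P,Q}.$$
With $H^2=1-\int\sqrt{dP\,dQ}$, the standard comparisons are
$$D^2\le d_{\rm TV}\le D,\qquad H^2\le D^2\le2H^2\le\mathrm{KL}.\tag{3}$$
All proofs are in the Appendix.

### 3.1 Bound on type-I error inflation: one in-sample fit

Let $K_z$ be the law of $X$ given $Z=z$, and write $\mu K=\int K_z\,\mu(dz)$. For fixed $\theta$, let $\mu_\theta(\cdot\mid w)$ be the law of a fresh $Z$ given $(g_\theta(Z),h_\beta(Z))=w$. Put
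$$\mu_i=\mu_{\hat\theta}(\cdot\mid W_i),\qquad\rho_i^\star=\mu_iK,\qquad d_i(z)=D(K_z,\rho_i^\star).$$
Thus $\rho_i^\star$ is the population law that the unlabeled data estimate, and $d_i$ is the per-observation error for $X$. The calibration term is $\Delta_{x|g,h}=d_{\rm TV}(\bigotimes_i\rho_i^\star,\bigotimes_i\rho(\cdot\mid W_i))$.

Let $\nu$ be the actual law of $\mathbf Z$ given $O$, and $\nu_i$ the law of $Z_i$ given $(O,Z_1,\dots,Z_{i-1})$. With $\mu=\bigotimes_i\mu_i$, define
$$I_y=\mathbb E\,\mathrm{KL}(\nu\,\|\,\mu).$$
This quantity accounts for both the insufficiency of $g$ and its overfitting.

**Theorem 1 (Type-I error bound: in-sample Maxway CRT).** *Under $H_0$, for every learner, statistic, $M$ and $\alpha\in(0,1)$,*
$$\mathbb P(p_{\rm in}\le\alpha)\le\alpha+\varepsilon+\mathbb E[\Delta_{x|g,h}],$$
*where $\varepsilon$ may be any of the following.*

*(i) Without further assumptions,*
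$$\varepsilon=\Big(8\sum_{i=1}^n\mathbb E\int d_i^2\,d\Lambda_{\nu_i,\mu_i}\Big)^{1/2}.$$

*(ii) If almost surely $d_i\le\delta_x$ holds $(\nu_i+\mu_i)$-a.e. for each $i$, then $\varepsilon=\delta_x\sqrt{8I_y}$.*

*(iii) If almost surely $\mathrm{KL}(\nu'K\|\mu_iK)\le\eta\,\mathrm{KL}(\nu'\|\mu_i)$ for all $i$ and all laws $\nu'$, then $\varepsilon=\sqrt{\eta I_y/2}$.*

*(iv) Without further assumptions, $\varepsilon=\mathbb E\int d_{\rm TV}(\bigotimes_iK_{z_i},\bigotimes_i\rho_i^\star)\,|\nu-\mu|(d\mathbf z)$.*

**Remark 1.** Suppose $g$ is fixed and $\mathbf V=\mathbf y$. Then (iv) equals $2\mathbb E[\Delta_x\Delta_y]$, which recovers (2). Choice (i) equals $(8n\,\mathbb E[d_x^2d_y^2])^{1/2}$, where $d_x=D(P_{X|Z},P_{X|W})$ and $d_y=D(P_{Y|Z},P_{Y|W})$.

The uniform bound in (ii) can also be replaced by a tail term. For every $u\ge0$, choice (i) satisfies
$$\varepsilon^2\le8uI_y+4\sum_i\mathbb E\int(d_i^2-u)_+\,d(\nu_i+\mu_i).$$

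To use the theorem we need to bound $I_y$. Suppose $Y\mid Z$ has density $f_y$.

**Proposition 1 (Information in an in-sample fit).** *Let $\theta$ range over a countable set, with working models $q_\theta$ and code lengths $L(\theta)$ satisfying $\sum_\theta e^{-L(\theta)}\le1$.*

*(a) Every learner satisfies*
$$I_y\le\mathbb E\Big[L(\hat\theta)+\sum_{i=1}^n\log\frac{f_y(Y_i\mid Z_i)}{q_{\hat\theta}(Y_i\mid Z_i)}\Big].$$

*(b) Suppose $\hat\theta$ minimizes $L(\theta)-\sum_i\log q_\theta(Y_i\mid Z_i)$, or is a posterior draw under the prior proportional to $e^{-L}$. Then $I_y\le n\delta_y^2$, where*
$$\delta_y^2=\inf_\theta\Big\{\mathbb E\,\mathrm{KL}\big(f_y(\cdot\mid Z)\,\|\,q_\theta(\cdot\mid Z)\big)+\frac{L(\theta)}n\Big\}.$$

The number $\delta_y^2$ is Barron and Cover's index of resolvability, the usual risk bound for penalized likelihood. Combining (b) with Theorem 1(ii) gives, for every statistic and with no holdout sample,
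$$\mathbb P(p_{\rm in}\le\alpha)\le\alpha+\sqrt{8n}\,\delta_x\delta_y+\mathbb E[\Delta_{x|g,h}].$$

### 3.2 Bound on type-I error inflation: two in-sample fits

Consider Algorithm 2. Let $A_{\mathbf Z}$ and $B_{\mathbf Z}$ be the laws of the two records given $\mathbf Z$. For the transposition $\tau$ of $i$ and $j$, define
$$t_{x,ij}=\frac{d(A_{\mathbf Z}-\tau A_{\mathbf Z})}{d(A_{\mathbf Z}+\tau A_{\mathbf Z})}(\mathbf a),\qquad t_{y,ij}=\frac{d(B_{\mathbf Z}-\tau B_{\mathbf Z})}{d(B_{\mathbf Z}+\tau B_{\mathbf Z})}(\mathbf b).$$
These lie in $[-1,1]$. They measure how well someone who knows $\mathbf Z$ can tell whether two entries of a record were swapped.

Let $\omega_{ij}=1/m$ if $i$ and $j$ share a cell of size $m$, and $\omega_{ij}=0$ otherwise. Note that $\sum_{i<j}\omega_{ij}\le n/2$.

**Theorem 2 (Type-I error bound: arbitrary symmetric learners).** *Under $H_0$, for every statistic, $M$ and $\alpha\in(0,1)$,*
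$$\mathbb P(p_{\rm perm}\le\alpha)\le\alpha+\Big(\sum_{i<j}\mathbb E\big[\omega_{ij}\,t_{x,ij}^2\,t_{y,ij}^2\big]\Big)^{1/2}.$$

For posterior draws, the swap terms are controlled by estimation errors. Fix arbitrary priors on the two families of working models. We assume only that the posteriors exist, meaning that the marginal likelihoods are almost surely positive and finite.

For $n\ge3$, let $\beta'$ be a posterior draw based on $n-2$ observations, and let $Z_0$ be a fresh covariate. Define
$$\delta_{x,\kappa}=\Big(\mathbb E\,D^\kappa\big(K_{Z_0},q_{\beta'}(\cdot\mid Z_0)\big)\Big)^{1/\kappa},$$
and define $\delta_{y,\kappa}$ likewise. In these expectations the data follow their true law.

**Theorem 3 (Type-I error bound: double robustness without auxiliary data).** *Run Algorithm 2 with one draw from each posterior given the full sample. Under $H_0$, the following hold for every statistic, $M$ and $\alpha\in(0,1)$.*

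*(a) Suppose $h_\beta=g_\theta=c$ for a prespecified partition $c$ of the covariate space into countably many sets. Then*
$$\mathbb P(p_{\rm perm}\le\alpha)\le\alpha+12\sqrt n\;\delta_{x,\kappa}\,\delta_{y,\kappa},$$
*with $\kappa=4$ for the trivial partition and $\kappa=8$ for any partition.*

*(b) Suppose the summaries are learned, the transformations are the default ones, and the true and working densities are positive. Let $f_x$ be the density of $K_z$ and $\Pi_n$ the posterior. Put*
$$e_x(\beta)=\sup_{x,z}\Big|\log\frac{q_\beta(x\mid z)}{f_x(x\mid z)}\Big|,\qquad\bar e_x=\tfrac14\log\int e^{4e_x(\beta)}\,\Pi_n(d\beta),$$
*and define $\bar e_y$ likewise. Then*
$$\mathbb P(p_{\rm perm}\le\alpha)\le\alpha+\big(8n\,\mathbb E[\bar e_x^2\bar e_y^2]\big)^{1/2}.$$

Part (a) applies to any families of conditional densities for real $X$ and $Y$: take $R_\beta$ and $S_\theta$ to be the randomized probability integral transforms. Its constant does not depend on the number of cells. Part (b) keeps the original Maxway format of untransformed variables and learned summaries.

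**Remark 2.** Theorem 1(i)–(ii) and Theorems 2 and 3 bound a Le Cam distance, which gives more at small levels. Each such additive term $\varepsilon$ may be replaced by $2\varepsilon\sqrt{\alpha'}+2\varepsilon^2$. Here $\alpha'=\alpha+\mathbb E[\Delta_{x|g,h}]$ for Algorithm 1 and $\alpha'=\alpha$ for Algorithm 2.

Deterministic learners can also be used without auxiliary data if they are trained on different observations.

**Proposition 2 (Split the fitting, test on everything).** *Divide the indices into fixed folds $J_1,J_2$. Learn $\hat\theta$ from $(Y_i,Z_i)_{i\in J_1}$ and $\hat\beta$ from $(X_i,Z_i)_{i\in J_2}$ by any algorithms, and form the records on all $n$ observations. Resample by permuting the $U_i$ within the cells of $J_1$ and the $V_i$ within the cells of $J_2$. Under $H_0$, for every statistic,*
$$\mathbb P(p\le\alpha)\le\alpha+2\,\mathbb E[\varepsilon_1+\varepsilon_2].$$
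*Here $\varepsilon_1$ is any choice from Theorem 1 for fold $J_1$ given $\hat\beta$. The term $\varepsilon_2$ is the same for fold $J_2$ given $\hat\theta$, with the roles of $X$ and $Y$ exchanged.*

### 3.3 Lower bounds

The order $\delta_x\sqrt{I_y}$ cannot be improved, whether the information comes from model error or from memorization.

**Proposition 3 (Lower bound).** *Let $0\le k\le n$ be an integer, $a\in(0,1/2]$ and $b\in[0,1]$. There are a null distribution, a learner with $2^k$ outputs, and a statistic with the following properties. We have $\rho=\rho^\star$, $d_i\le a$ and $I_y\le k+nb^2$, while*
$$\mathbb P(p_{\rm in}\le\alpha)\ge\alpha+\frac{\alpha(1-\alpha)}{24}\min\Big\{1,\;a\sqrt{k+nb^2}\Big\}$$
*for every $M$ and every $\alpha\in\{1/(M+1),\dots,M/(M+1)\}$. When $b=0$, $Y$ is independent of $(X,Z)$.*

The case $b=0$ shows that (2), evaluated at the learned $g$ as if it were fixed, is false for general in-sample learners. The next result rules out three natural strengthenings of Section 3.2.

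**Proposition 4 (Limits of fitting both models in-sample).** *In each of the following settings there are null distributions and statistics such that $\mathbb P(p_{\rm perm}=1/(M+1))\to1$ as $n\to\infty$, for every fixed $M$.*

*(a) $X,Y,Z$ are mutually independent, and each learner is symmetric with only $n$ possible outputs.*

*(b) Both fits are posterior draws with learned summaries, and every working model is within Le Cam distance $n^{-1/3}$ of the truth at every $z$.*

*(c) The partition is trivial, the priors are point masses, and $\sqrt n\,\delta_{x,\kappa}\delta_{y,\kappa}\to0$ for every $\kappa<4$.*

So description length cannot replace the swap terms in Theorem 2. Le Cam errors cannot replace the log-ratio errors in Theorem 3(b). The exponent $4$ in Theorem 3(a) is the smallest possible.

## 4 Construction in practice

We revisit the Gaussian linear example of Li and Liu. Let $Z\sim\mathcal N(0,\Sigma)$ in $\mathbb R^p$. Given $Z$, let $X\sim\mathcal N(Z^\top\beta^\star,1)$ and $Y\sim\mathcal N(Z^\top\theta^\star,1)$ be independent. The coefficient vectors have at most $s_\beta$ and $s_\theta$ nonzero entries, with $1\le s_\beta,s_\theta\le n$. The coefficients and $\|\Sigma\|$ are bounded by constants. Write
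$$\|v\|_\Sigma^2=v^\top\Sigma v,\qquad\zeta=\sqrt{s_\beta s_\theta}\,\log(np).$$

In-sample estimates are rounded to the grid $n^{-1}\mathbb Z^p$, on which we use the code
$$L(\theta)=\log2+\sum_{j:\theta_j\ne0}\log(8pn^2\theta_j^2).$$
It satisfies $\sum_\theta e^{-L(\theta)}=\frac12\{1+\pi^2/(24p)\}^p\le1$.

### 4.1 Semi-supervised learning

**Convergence rate example 1.** Learn $\hat\beta$ from $N$ unlabeled observations, replace $X$ by $X-Z^\top\hat\beta$, and take $h$ constant. Let $g_\theta$ be any linear map whose coordinates include $z^\top\theta$. For every grid-valued in-sample estimator $\hat\theta$, Theorem 1 holds with
$$\varepsilon\le\|\hat\beta-\beta^\star\|_\Sigma\Big(\tfrac12\mathbb E\|\mathbf Z(\hat\theta-\theta^\star)\|^2+\mathbb EL(\hat\theta)\Big)^{1/2}.\tag{4}$$

Assume the usual sparse rates: $\|\hat\beta-\beta^\star\|_\Sigma^2\lesssim s_\beta\log(np)/N$, and both expectations in (4) are $O(s_\theta\log(np))$. The second assumption covers a rounded lasso whenever it has its usual prediction risk and $O(s_\theta)$ polynomially bounded nonzero coefficients. Then $\varepsilon\lesssim\zeta/\sqrt N$.

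### 4.2 Learning without auxiliary data

**Convergence rate example 2.** Use the residuals $x-z^\top\beta$ and $y-z^\top\theta$, and give each model the grid prior proportional to $e^{-4L}$. With no further assumptions,
$$\delta_{x,8}^2\lesssim\frac{s_\beta\log(np)}n,\qquad\delta_{y,8}^2\lesssim\frac{s_\theta\log(np)}n.\tag{5}$$
Theorem 3(a) then bounds the inflation by a multiple of $\zeta/\sqrt n$, for any prespecified partition.

The table compares the bounds for an arbitrary statistic.

| Method | Additional data | Order of the inflation bound |
|---|---|---|
| Holdout Maxway CRT, bound (2) | $N$ unlabeled and $n$ labeled | $\zeta\sqrt{n/N}+\mathbb E\Delta_{x\mid g,h}$ |
| Algorithm 1, Theorem 1 | $N$ unlabeled | $\zeta/\sqrt N+\mathbb E\Delta_{x\mid g,h}$ |
| Algorithm 2, Theorem 3 | none | $\zeta/\sqrt n$ |

## 5 Discussion

**Precision of the fit.** Theorem 1 holds for unrounded estimators, but $I_y$ can then be infinite. Some restriction is unavoidable for general learners, because the trailing digits of a coefficient can store the bits used in Proposition 3. We do not settle whether the unrounded lasso satisfies (4).

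**Computation.** Theorem 3 needs a full working model and one posterior draw on each side. Approximate samplers add their expected total variation errors to the bound. Sampling from the grid posterior of Example 2 may be expensive, and Proposition 2 is an alternative that accepts ordinary estimators.

**Power.** Our results concern type-I error. Both algorithms use all $n$ observations in the test, but very fine cells leave few permutations. Choosing the cells and the statistic for power is a separate question.

# Appendix

## A Proofs

### A.1 Two preliminary lemmas

We use the following form of conditional Jensen's inequality. Let $\Xi$ be a finite measure on pairs $(z,v)$ and $\varphi$ a bounded function. Let $\Xi_0$ and $\Xi_1$ be the $v$-marginals of $\Xi$ and $\varphi\Xi$. Then $d\Xi_1/d\Xi_0$ is the conditional mean of $\varphi$ given $v$. So for every $w(v)\ge0$,
$$\int w\,\frac{(d\Xi_1)^2}{d\Xi_0}\le\int w\varphi^2\,d\Xi.\tag{A1}$$

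Define
$$\mathcal C(P,Q)=\int\frac{(dP-dQ)^2}{dP+3\,dQ}.$$
It is convex in $P$, since the integrand is a square divided by a linear function.

**Lemma 1.** *Let $P,Q$ be laws of $(O,X_1,\dots,X_n)$ with the same $O$-marginal. Let $P_i,Q_i$ be the conditional laws of $X_i$ given $(O,X_{<i})$. Then*
$$D^2(P,Q)\le2\sum_i\mathbb E_P\,\mathcal C(P_i,Q_i).$$

*Proof.* Choose $P$ or $Q$ by a fair coin. Let $\lambda_i$ be the posterior probability of $P$ given $(O,X_{\le i})$. Under the mixture this is a martingale with $\lambda_0=1/2$, so
$$D^2(P,Q)=\mathbb E(2\lambda_n-1)^2=4\sum_i\mathbb E(\lambda_i-\lambda_{i-1})^2.$$

Condition on the past, write $\lambda=\lambda_{i-1}$, and let $a,b$ be densities of $P_i,Q_i$. The increment vanishes if $\lambda\in\{0,1\}$. Otherwise its conditional second moment is
$$\int\frac{\lambda^2(1-\lambda)^2(a-b)^2}{\lambda a+(1-\lambda)b}=\lambda\int\frac{(a-b)^2}{\dfrac{a}{(1-\lambda)^2}+\dfrac{b}{\lambda(1-\lambda)}}\le\lambda\,\mathcal C(P_i,Q_i),$$
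because $\lambda(1-\lambda)\le1/4$. Finally, $\mathbb E[\lambda_{i-1}F]=\frac12\mathbb E_PF$ for every nonnegative function $F$ of the past. ∎

**Lemma 2.** *For any kernel $K$ and probability measures $\nu,\mu$,*
$$\mathcal C(\nu K,\mu K)\le4\int D^2(K_z,\mu K)\,\Lambda_{\nu,\mu}(dz).$$

*Proof.* Apply (A1) with $w=1$ and
$$\Xi(dz,dx)=(\nu+\mu)(dz)\,(K_z+\mu K)(dx),\qquad\varphi=\frac{d(\nu-\mu)}{d(\nu+\mu)}(z)\,\frac{d(K_z-\mu K)}{d(K_z+\mu K)}(x).$$
Then $\Xi_0=\nu K+3\mu K$. Since $\nu-\mu$ has total mass zero, $\Xi_1=\nu K-\mu K$. Integrating $\varphi^2$ over $x$ and then over $z$ gives the stated right-hand side. ∎

### A.2 Proof of Theorem 1 and Remarks 1 and 2

Let $P$ be the law of $(O,\mathbf x)$. Let $Q$ and $Q'$ have the same $O$-marginal, with $\mathbf x\mid O$ drawn from $\bigotimes_i\rho_i^\star$ and $\bigotimes_i\rho(\cdot\mid W_i)$ respectively.

Under $Q'$, the data and the resamples are i.i.d. given $O$, so the rejection probability is at most $\alpha$. Under $Q$ it is therefore at most $\alpha'=\alpha+\mathbb E[\Delta_{x|g,h}]$. It remains to prove $d_{\rm TV}(P,Q)\le\varepsilon$.

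Under $H_0$, the law of $\mathbf x$ given $(\mathbf Z,O)$ is $\bigotimes_iK_{Z_i}$. Hence, given $(O,Z_{<i},X_{<i})$, the variable $Z_i$ has law $\nu_i$ and $X_i$ has law $\nu_iK$. It follows that
$$P_i=\mathbb E[\nu_iK\mid O,X_{<i}],\qquad Q_i=\mu_iK,\tag{A2}$$
and $Q_i$ is a function of $O$.

(i) Lemma 1, convexity applied to (A2), and Lemma 2 give
$$D^2(P,Q)\le2\sum_i\mathbb E\,\mathcal C(\nu_iK,\mu_iK)\le8\sum_i\mathbb E\int d_i^2\,d\Lambda_{\nu_i,\mu_i}.$$
Now use $d_{\rm TV}\le D$.

(ii) By (3) and the chain rule for relative entropy,
$$\sum_i\mathbb E\,D^2(\nu_i,\mu_i)\le\sum_i\mathbb E\,\mathrm{KL}(\nu_i\|\mu_i)=I_y.\tag{A3}$$
Substitute this in (i).

(iii) The same chain rule, convexity and (A2) give
$$\mathrm{KL}(P\|Q)\le\sum_i\mathbb E\,\mathrm{KL}(\nu_iK\|\mu_iK)\le\eta I_y.$$
Pinsker's inequality completes this case.

(iv) Given $O$, the difference of the two laws of $\mathbf x$ is
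$$\int\Big(\bigotimes_iK_{z_i}-\bigotimes_i\rho_i^\star\Big)(\nu-\mu)(d\mathbf z).$$
Apply the triangle inequality and average over $O$. ∎

*Remark 1.* Fix $g$. Compare the law of $(\mathbf Z,\mathbf y)$ with the law obtained by redrawing $\mathbf y$ given $\mathbf W$. The two laws share both their $\mathbf Z$-marginal and their $(\mathbf y,\mathbf W)$-marginal. Integrate $\Delta_x$ against the absolute value of their difference. Disintegrating over $(\mathbf y,\mathbf W)$ gives (iv), and disintegrating over $\mathbf Z$ gives $2\mathbb E[\Delta_x\Delta_y]$.

The same argument for one observation, with $\Lambda$ in place of the absolute difference, gives $\mathbb E\int d_i^2\,d\Lambda_{\nu_i,\mu_i}=\mathbb E[d_x^2d_y^2]$. The tail version follows from $d_i^2\le u+(d_i^2-u)_+$, (A3) and $\Lambda_{\nu_i,\mu_i}\le(\nu_i+\mu_i)/2$.

*Remark 2.* Let $\phi\in[0,1]$ be the rejection probability given the inputs of the statistic. Suppose $D(P,Q)\le\varepsilon$ and $\int\phi\,dQ\le\alpha'$, and put $t=\int\phi\,d(P-Q)$. Cauchy–Schwarz gives
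$$t^2\le2\varepsilon^2\int\phi^2\,d(P+Q)\le2\varepsilon^2(2\alpha'+t).$$
Hence $t\le2\varepsilon\sqrt{\alpha'}+2\varepsilon^2$.

### A.3 Proof of Proposition 1

Let $\pi$ be the probability mass function proportional to $e^{-L}$, so that $\pi\ge e^{-L}$. Let $P$ be the true law of $(\hat\theta,\mathbf Z,\mathbf y)$. Define $Q$ by drawing $\hat\theta\sim\pi$, drawing $\mathbf Z$ independently from its true law, and then drawing $Y_i\sim q_{\hat\theta}(\cdot\mid Z_i)$ independently.

By the definition of a working model, $\mathbf Z\mid O$ has law $\mu$ under $Q$. The chain rule and data processing give
$$I_y\le\mathrm{KL}(P_{O,\mathbf Z}\|Q_{O,\mathbf Z})\le\mathrm{KL}(P\|Q)=\mathbb E\log\frac{f_y(\mathbf y\mid\mathbf Z)\,P(\hat\theta\mid\mathbf y,\mathbf Z)}{\pi(\hat\theta)\,q_{\hat\theta}(\mathbf y\mid\mathbf Z)}.$$
Part (a) follows because $P(\hat\theta\mid\mathbf y,\mathbf Z)\le1$.

For the penalized estimator, the integrand in (a) is at most its value at any fixed $\theta$. For a posterior draw, the ratio above equals $f_y/\sum_{\theta'}\pi(\theta')q_{\theta'}$, which is at most $e^{L(\theta)}f_y/q_\theta$ for any fixed $\theta$. Taking expectations and minimizing over $\theta$ proves (b). ∎

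### A.4 Proof of Theorem 2

Let $P$ be the law of $(\mathbf a,\mathbf b)$, and $\bar P$ the law of $(\sigma\mathbf a,\mathbf b)$ for $\sigma$ uniform in $G$. Cell-preserving permutations leave the summaries, and hence $G$, unchanged. Under $\bar P$ the statistics $T_0,\dots,T_M$ are therefore exchangeable, and the test has level $\alpha$. It suffices to bound $D(P,\bar P)$.

*Step 1: reduction to swaps.* Since $\bar P\ge P/n!$, the density $F=dP/d\bar P$ exists. Write $\mathbb E_G$ for averaging a function over $(\sigma\mathbf a,\mathbf b)$, $\sigma\in G$. Averaging $P=F\bar P$ gives $\bar P$, so $\mathbb E_GF=1$ almost everywhere. By Cauchy–Schwarz,
$$(\mathbb E_G\sqrt F)^2\le\mathbb E_G\frac{2F}{1+F}\cdot\mathbb E_G\frac{1+F}2=\mathbb E_G\frac{2F}{1+F}.$$
Consequently,
$$D^2(P,\bar P)=1-\int\frac{2F}{1+F}\,d\bar P\le\int\mathrm{Var}_G(\sqrt F)\,d\bar P.$$

The walk on permutations of $m$ objects that swaps two independently and uniformly chosen positions has spectral gap $2/m$ (Diaconis and Shahshahani, 1981). Equivalently, for uniform $\sigma$ and every $f$,
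$$\mathrm{Var}\,f(\sigma)\le\frac1{2m}\sum_{i<j}\mathbb E\{f(\tau_{ij}\sigma)-f(\sigma)\}^2.$$
Variance tensorizes over the cells. Let $\tau_x$ denote the swap of entries $i,j$ in $\mathbf a$ alone. On the event that $i,j$ share a cell, $\tau_x$ preserves $\bar P$, so $\tau_xP$ has density $F\circ\tau_x$ there. Using $(\sqrt u-\sqrt v)^2\le(u-v)^2/(u+v)$, we obtain
$$D^2(P,\bar P)\le\frac12\sum_{i<j}\int\omega_{ij}\,\frac{(dP-d\tau_xP)^2}{dP+d\tau_xP}.\tag{A4}$$

*Step 2: each swap factorizes.* Fix $i<j$, and define $\tau_y$ in the same way for $\mathbf b$. Under $H_0$, we have $P=\mathbb E[A_{\mathbf Z}\otimes B_{\mathbf Z}]$.

Symmetry of the learners gives $A_{\tau\mathbf Z}=\tau A_{\mathbf Z}$ and $B_{\tau\mathbf Z}=\tau B_{\mathbf Z}$. Since $\mathbf Z$ is exchangeable, $\tau_x\tau_yP=P$, and so $\tau_xP=\tau_yP$. Expanding the products yields
$$P\pm\tau_xP=\tfrac12\,\mathbb E\big[(A_{\mathbf Z}\pm\tau A_{\mathbf Z})\otimes(B_{\mathbf Z}\pm\tau B_{\mathbf Z})\big],$$
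with the same sign throughout.

Apply (A1) with $w=\omega_{ij}$, $\varphi=t_{x,ij}t_{y,ij}$ and
$$\Xi=\tfrac12P_{\mathbf Z}(d\mathbf Z)\,(A_{\mathbf Z}+\tau A_{\mathbf Z})\otimes(B_{\mathbf Z}+\tau B_{\mathbf Z}).$$
For fixed $\mathbf Z$, the function $\omega_{ij}t_{x,ij}^2t_{y,ij}^2$ is invariant under $\tau_x$ and under $\tau_y$. Indeed, a swap only changes the sign of the corresponding $t$. It also leaves all summaries unchanged if $i,j$ share a cell, and leaves $\omega_{ij}=0$ if they do not. The four terms of $\Xi$ therefore contribute equally, and
$$\int\omega_{ij}\frac{(dP-d\tau_xP)^2}{dP+d\tau_xP}\le2\,\mathbb E[\omega_{ij}t_{x,ij}^2t_{y,ij}^2].$$
Substituting in (A4) proves the theorem. ∎

### A.5 Proof of Theorem 3

Write $\varepsilon^2$ for the sum in Theorem 2.

**Part (a).** The weights are now functions of $\mathbf Z$. Let $\tau$ swap indices $1$ and $2$, and put $D_A=D(A_{\mathbf Z},\tau A_{\mathbf Z})$ and $D_B=D(B_{\mathbf Z},\tau B_{\mathbf Z})$. Since $t_{x,12}^2$ is swap invariant, $\mathbb E[t_{x,12}^2\mid\mathbf Z]=D_A^2$. Conditional independence, exchangeability and Cauchy–Schwarz give
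$$\varepsilon^2=\binom n2\mathbb E[\omega_{12}D_A^2D_B^2]\le\binom n2\big(\mathbb E[\omega_{12}D_A^4]\;\mathbb E[\omega_{12}D_B^4]\big)^{1/2}.\tag{A5}$$

Fix $\mathbf Z$ with $c(Z_1)=c(Z_2)$. Define a comparison law $A^\circ$ as follows.

1. Draw $X_3,\dots,X_n$ from their true conditional laws.
2. Draw $\beta'$ from the posterior based on these $n-2$ observations.
3. Draw $X_1,X_2$ independently from $q_{\beta'}(\cdot\mid Z_1)$ and $q_{\beta'}(\cdot\mid Z_2)$.
4. Form the record with the fit $\beta'$.

Given $\beta'$ and $X_3,\dots,X_n$, the first two transformed values are i.i.d., by the definition of a working model. Thus $\tau A^\circ=A^\circ$.

By Bayes' rule, the law of $\beta'$ given all of $\mathbf x$ in this construction is the full posterior. So $A_{\mathbf Z}$ and $A^\circ$ arise by applying the same kernel to two laws of $\mathbf x$. These laws differ only in the conditional law of $(X_1,X_2)$ given the rest. One is $K_{Z_1}\otimes K_{Z_2}$, and the other is the posterior mixture of $q_{\beta'}(\cdot\mid Z_1)\otimes q_{\beta'}(\cdot\mid Z_2)$.

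Put $r_l=D(K_{Z_l},q_{\beta'}(\cdot\mid Z_l))$ for $l=1,2$. Data processing, convexity of $H^2$, its subadditivity on products, and (3) give
$$H^2(A_{\mathbf Z},A^\circ)\le\mathbb E[r_1^2+r_2^2\mid\mathbf Z].$$
The triangle inequality gives $H(A_{\mathbf Z},\tau A_{\mathbf Z})\le2H(A_{\mathbf Z},A^\circ)$. Hence $D_A^2\le8\,\mathbb E[r_1^2+r_2^2\mid\mathbf Z]$. By Jensen's inequality and symmetry,
$$\mathbb E[\omega_{12}D_A^4]\le256\,\mathbb E[\omega_{12}r_1^4].\tag{A6}$$
Note that $\mathbb Er_1^\kappa=\delta_{x,\kappa}^\kappa$.

For the trivial partition, $\omega_{12}=1/n$. Then (A5), (A6) and its analogue for $Y$ give $\varepsilon^2\le128n\,\delta_{x,4}^2\delta_{y,4}^2$.

For a general partition, let $u$ be the population probability of the set containing $Z_1$. Let $N_1$ count the points $Z_3,\dots,Z_n$ in that set. Given $Z_1$, the count $N_1$ is binomial with parameters $n-2$ and $u$, so
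$$\mathbb E\frac{u^2}{(N_1+2)^2}\le\mathbb E\frac{u^2}{(N_1+1)(N_1+2)}\le\frac1{n(n-1)}.$$
The last step uses $\binom{n-2}{l}/\{(l+1)(l+2)\}=\binom n{l+2}/\{n(n-1)\}$.

Since $r_1$ and $N_1$ do not involve $Z_2$, we may integrate over $Z_2$ and then apply Cauchy–Schwarz:
$$\mathbb E[\omega_{12}r_1^4]=\mathbb E\Big[\frac{u\,r_1^4}{N_1+2}\Big]\le\frac{\delta_{x,8}^4}{\sqrt{n(n-1)}}.$$
Thus $\varepsilon^2\le128n\,\delta_{x,8}^2\delta_{y,8}^2$. In both cases we finish with $\sqrt{128}<12$.

**Part (b).** Suppress $\mathbf Z$ from the notation, and let $\bar q(\mathbf x)$ be the marginal likelihood. The density of $(\hat\beta,\mathbf x)$, relative to the prior and the base measure, is $f_x(\mathbf x)q_\beta(\mathbf x)/\bar q(\mathbf x)$.

If $h_\beta(Z_i)=h_\beta(Z_j)$, then $q_\beta(\tau\mathbf x)=q_\beta(\mathbf x)$. On this event,
$$\frac{dA_{\mathbf Z}}{d\tau A_{\mathbf Z}}=\frac{f_x(\mathbf x)\,\bar q(\tau\mathbf x)}{f_x(\tau\mathbf x)\,\bar q(\mathbf x)}=\int\frac{(q_{\beta'}/f_x)(\tau\mathbf x)}{(q_{\beta'}/f_x)(\mathbf x)}\,\Pi_n(d\beta').$$
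Only two coordinates change, so the integrand lies between $e^{-4e_x(\beta')}$ and $e^{4e_x(\beta')}$. The integral therefore lies in $[e^{-4\bar e_x},e^{4\bar e_x}]$, with Jensen's inequality giving the lower bound.

It follows that $|t_{x,ij}|\le\tanh(2\bar e_x)\le2\bar e_x$ whenever $\omega_{ij}>0$. The same holds for $Y$. Since $\sum_{i<j}\omega_{ij}\le n/2$, we get $\varepsilon^2\le8n\,\mathbb E[\bar e_x^2\bar e_y^2]$. ∎

### A.6 Proof of Proposition 2

Let $P$ be the law of the records. Let $\mathcal S_1$ and $\mathcal S_2$ average over the permutations in the two folds. These operators commute and contract total variation.

Condition on $\hat\beta$ and the data in $J_2$, which are independent of $\hat\theta$ and the data in $J_1$. The records are then obtained from $(U_i)_{i\in J_1}$ and the object $O$ for that fold. Replace these $U_i$ by independent draws from $\rho_i^\star$. By Section A.2, this produces a law $P_1$ with $d_{\rm TV}(P,P_1)\le\mathbb E\varepsilon_1$.

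The laws $\rho_i^\star$ agree within cells, so $\mathcal S_1P_1=P_1$. Hence $d_{\rm TV}(P,\mathcal S_1P)\le2\mathbb E\varepsilon_1$. Exchanging the roles of $X$ and $Y$ gives $d_{\rm TV}(P,\mathcal S_2P)\le2\mathbb E\varepsilon_2$. Therefore
$$d_{\rm TV}(P,\mathcal S_1\mathcal S_2P)\le2\,\mathbb E[\varepsilon_1+\varepsilon_2].$$
The test has level $\alpha$ under $\mathcal S_1\mathcal S_2P$. ∎

### A.7 Proof of Proposition 3

Let $Z$ be a uniform sign. Given $Z$, let $X$ have density $\{1+aZ\,\mathrm{sgn}(x)\}/2$ on $[-1,1]$, and let $Y$ be an independent sign with mean $bZ$. Take $h$ constant, $\hat\theta=(Z_1,\dots,Z_k)$ and $g_\theta\equiv\theta$.

Then $\rho^\star$ is uniform on $[-1,1]$, and we set $\rho=\rho^\star$. Direct calculation gives $d_i^2=a^2/(4-a^2)\le a^2$. Bounding mutual information by the $\chi^2$ divergence gives
$$I_y=k\log2+(n-k)I(Y;Z)\le k+nb^2.$$

Given $O$, the signs $\xi_i=\mathrm{sgn}(X_i)$ are independent with means $ac_i$, where $c_i=Z_i$ for $i\le k$ and $c_i=bY_i$ for $i>k$. Moreover,
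$$\|c\|^2=k+(n-k)b^2\ge(k+nb^2)/2.$$
Put $u=a\|c\|$, which we may assume is positive. Let $\Delta$ be the total variation distance between the law of $\xi$ given $O$ and the law of fair signs.

*Step 1: $\Delta\ge\min(u,1)/11$.* Suppose first that $u\le1$, and put $t_l=c_l/\|c\|$. Then
$$\mathbb E\big[e^{\mathrm i\sum_lt_l\xi_l}\mid O\big]=\prod_l(\cos t_l+\mathrm i\,ut_l\sin t_l).$$
Its modulus is at least $e^{-1}$, because $\cos t\ge e^{-t^2}$ on $[-1,1]$.

Its argument is $\sum_l\arctan(ut_l\tan t_l)$. On $[-1,1]$ we have $t^2\le t\tan t\le\pi t^2/2$. Also $ut_l\tan t_l=ac_l\tan t_l\in[0,1]$, and $\pi v/4\le\arctan v\le v$ on $[0,1]$. So the argument lies in $[\pi u/4,\pi u/2]$.

Thus $\sin(\sum_lt_l\xi_l)$ has mean at least $u/(2e)$, whereas its mean under fair signs is zero. This gives $\Delta\ge u/(4e)\ge u/11$.

If $u>1$, replace each sign by a fair one independently with probability $1-1/u$. This reduces to the case $u=1$ and cannot increase $\Delta$.

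*Step 2: the statistic.* Given $O$, let $\psi$ be the randomized Neyman–Pearson $p$-value for fair signs against signs with means $ac_i$. Break ties with $|X_1|$, which is uniform and independent of the signs under both laws. Take $T=-\psi$.

The function $v\mapsto\mathbb P(\psi\le v\mid O)-v$ is concave, vanishes at $0$ and $1$, and has maximum $\Delta$. It is therefore at least $\Delta v(1-v)$.

Let $\alpha=j/(M+1)$. Rejection occurs when $\psi$ is smaller than the $j$th order statistic $B$ of $M$ independent uniform variables. Since $\mathbb EB=\alpha$,
$$\mathbb P(p_{\rm in}\le\alpha\mid O)-\alpha\ge\Delta\,\mathbb E[B(1-B)]=\Delta\,\alpha(1-\alpha)\frac{M+1}{M+2}.$$
The claim follows from $\frac23\cdot\frac1{11\sqrt2}>\frac1{24}$. ∎

### A.8 Proof of Proposition 4

All three examples use the default transformations. In each, we show that $\mathbb P(T_1<T_0)\to1$. A union bound over the $M$ resamples then gives the claim.

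**(a)** Let $X,Y,Z$ be independent and uniform on $[0,1]$, and let $i^*$ index the largest $Z_i$. Let $\hat\beta$ be the rank of $X_{i^*}$ in $\mathbf x$, and $\hat\theta$ the rank of $Y_{i^*}$ in $\mathbf y$. Take $h_\beta\equiv\beta$ and $g_\theta\equiv\theta$, so there is one cell.

Let $T$ indicate that the observation with $X$-rank $\hat\beta$ has $Y$-rank $\hat\theta$. Then $T_0=1$, while $\mathbb P(T_1=1)=1/n$.

**(b)** Let $Z$ be uniform on $[0,1]$, and let $X,Y$ be Bernoulli with mean $\lambda=n^{-2/3}$, all independent. Divide each half of $[0,1]$ into $n^3$ equal intervals.

Under the prior, $\beta$ is the left half together with a random union of intervals from the right half, each included independently with probability $n^{-2}$. Put $h_\beta(z)=\mathbf 1\{z\in\beta\}$ and $q_\beta(1\mid z)=\lambda h_\beta(z)$. Define the model for $Y$ with the two halves exchanged. By (3), every working model satisfies $D^2\le\lambda$ at every $z$.

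With probability $1-O(1/n)$, no interval contains two observations. The posterior for $\beta$ then includes every right-half interval containing an observation with $X_i=1$. It includes one containing an observation with $X_i=0$ with probability at most $n^{-2}$. The same holds for $\theta$. So, with probability tending to one, the cell where both summaries equal $1$ is
$$\{i:Z_i>1/2,\ X_i=1\}\cup\{i:Z_i\le1/2,\ Y_i=1\}.$$

Let $T$ indicate that this cell contains no pair $(X_i,Y_i)=(0,0)$. Then $T_0=1$ with probability tending to one. In probability, the cell has size $m\sim n\lambda\to\infty$, with $m_1\sim m/2$ zeros of $Y$ and $m_2\sim m/2$ zeros of $X$. A uniform permutation keeps these zeros apart with probability at most $(1-m_1/m)^{m_2}$, which tends to zero.

**(c)** Let $X=Y=Z$ be Bernoulli with mean $\lambda=(\log n)/n$. Then $H_0$ holds. Let both working models be Bernoulli$(\lambda)$, regardless of $z$.

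The Le Cam error is at most $1$ at $z=1$ and at most $\sqrt\lambda$ at $z=0$. Hence $\delta_{x,\kappa}=\delta_{y,\kappa}\le(2\lambda)^{1/\kappa}$ for $\kappa\ge2$. This gives $\sqrt n\,\delta_{x,\kappa}\delta_{y,\kappa}\to0$ for $2\le\kappa<4$, and smaller $\kappa$ follow by monotonicity.

Take $T=\sum_iX_iY_i$. Then $\mathbb P(T_0\ge1)\to1$, while $\mathbb ET_1=\mathbb E(\sum_iZ_i)^2/n\to0$. ∎

## B Details of the examples

### B.1 Convergence rate example 1

We use the Gaussian strong data processing inequality: for every law $\nu'$ on $\mathbb R$,
$$\mathrm{KL}\big(\nu'*\mathcal N(0,1)\,\|\,\mathcal N(m,v^2+1)\big)\le\frac{v^2}{1+v^2}\,\mathrm{KL}\big(\nu'\,\|\,\mathcal N(m,v^2)\big).$$
After rescaling, this is the exponential decay of entropy along the Ornstein–Uhlenbeck semigroup (Bakry, Gentil and Ledoux, 2014, Chapter 5).

Here $K_z=\mathcal N(z^\top b,1)$ with $b=\beta^\star-\hat\beta$. Since $g_\theta$ is linear, $z^\top b$ is Gaussian under $\mu_i$, with variance at most $\|b\|_\Sigma^2$. Data processing through $z\mapsto z^\top b$ shows that Theorem 1(iii) applies with $\eta=\|b\|_\Sigma^2$.

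Next put $\mathbf e=\mathbf y-\mathbf Z\theta^\star$ and $v_\theta=\mathbf Z(\theta-\theta^\star)$. We may assume the expectations in (4) are finite. Proposition 1(a), with Gaussian working models, gives
$$I_y\le\mathbb E\big[L(\hat\theta)+\tfrac12\|v_{\hat\theta}\|^2-\mathbf e^\top v_{\hat\theta}\big].$$
For fixed $\theta$, we have $\mathbb E\exp(-\mathbf e^\top v_\theta-\|v_\theta\|^2/2)=1$. Summing with weights $e^{-L(\theta)}$ gives
$$\mathbb E\exp\big\{-\mathbf e^\top v_{\hat\theta}-\tfrac12\|v_{\hat\theta}\|^2-L(\hat\theta)\big\}\le1.$$
By Jensen's inequality, $\mathbb E[-\mathbf e^\top v_{\hat\theta}]\le\mathbb E[\frac12\|v_{\hat\theta}\|^2+L(\hat\theta)]$. Thus $I_y\le\mathbb E\|v_{\hat\theta}\|^2+2\mathbb EL(\hat\theta)$, which proves (4).

### B.2 Convergence rate example 2

Put $m=n-2$ and $v(\beta)=\|\beta-\beta^\star\|_\Sigma$. Let $\beta_0$ be $\beta^\star$ rounded to the grid. Then $v(\beta_0)^2\lesssim1/n$ and $L(\beta_0)\lesssim s_\beta\log(np)$. Since $D\le1$, we may assume that $n$ exceeds any fixed constant.

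Let $\ell_\beta$ be the likelihood ratio of $\beta$ to $\beta^\star$ on $m$ observations. Gaussian integration gives
$$\mathbb E\,\ell_\beta^{1/2}=\{1+v(\beta)^2/4\}^{-m/2},\qquad\mathbb E\,\ell_{\beta_0}^{-1/2}=\{1-3v(\beta_0)^2/4\}^{-m/2}\lesssim1.$$
The posterior satisfies
$$\Pi_m(\beta)\le\min\Big\{1,\;e^{4L(\beta_0)-4L(\beta)}\frac{\ell_\beta}{\ell_{\beta_0}}\Big\}\le e^{L(\beta_0)-L(\beta)}\Big(\frac{\ell_\beta}{\ell_{\beta_0}}\Big)^{1/4}.$$

Take expectations, apply Cauchy–Schwarz, and sum over $\beta$ with $v(\beta)^2>u$. For $0<u\le1$ we have $\log(1+u/4)\ge u/5$, so
$$\mathbb P\{v(\beta')^2>u\}\lesssim\exp\{L(\beta_0)-mu/20\}.$$
Integrating this tail bound gives $\mathbb E\min\{1,v(\beta')^8\}\lesssim\{L(\beta_0)/n\}^4$.

Finally, (3) gives $D^2(\mathcal N(a,1),\mathcal N(a',1))\le(a-a')^2/4$. Hence, for a fresh $Z_0$,
$$\mathbb E_{Z_0}D^8\big(K_{Z_0},q_\beta(\cdot\mid Z_0)\big)\le\min\{1,\;105\,v(\beta)^8/256\}.$$
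This proves (5) for $X$. The proof for $Y$ is identical.
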